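# Sharp Equivalence between SVD-based and EI-based Causal Emergence for Gaussian Iterative Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal emergence (CE) in a Gaussian iterative system (GIS) can be measured by maximizing effective information (EI) over coarse-grainings, or read off from a singular value decomposition (SVD). Liu et al. related the two measures approximately, for backward dynamics close to a standard normal distribution. Their relation has no error bound, and it replaces the maximal EI by a spectral expression that may be unattainable. This article proves a two-sided equivalence with the true maximum and removes the normality assumption. Let $\chi$ be the ratio of the largest to the smallest noise standard deviation. At one of any two consecutive macro dimensions $k-1$ and $k$, the spectral expression exceeds the maximal EI-based CE by at most $\ln(1+\chi)+\ln 2/(k-1)$. Under a spectral gap, a similar bound holds at the prescribed dimension. The constant $\ln(1+\chi)$ and the gap condition are optimal, and the slope between the two measures is $1-\alpha/2$ rather than $1-\alpha/4$. We then give a closed-form coarse-graining strategy with a proven guarantee. For the standard reversibility index, it is exactly optimal whenever the dynamical matrix has rank $k$. Finally, computing the maximal EI in general is NP-hard, even with isotropic noise.

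## 1 Introduction

A complex system is often easier to predict through a few collective variables than through all of its components. Hoel et al. [1] made this observation quantitative. They compared the effective information (EI) [2] of a dynamics before and after coarse-graining, and called an increase causal emergence (CE). Other quantifications use information decomposition [3] or dynamical independence [4].

The EI framework requires a search over coarse-grainings. Neural networks can carry out this search [5], but they do not certify the result. For linear Gaussian iterative systems (GIS), Liu, Yuan and Zhang [6] derived the EI of a linear coarse-graining and studied its maximum through eigenvalues. Their eigenvalue bound holds for normal dynamical matrices, but not for all matrices (Section 3.1).

Zhang et al. [7] avoided the search for finite Markov chains by defining CE through singular values and approximate dynamical reversibility. Liu et al. [8] carried this idea over to GIS. Their main result compares the SVD-based CE $\Delta\Gamma_\alpha(\epsilon)$ with the maximal EI-based CE $\Delta\mathcal J^*$:
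$$
\Delta\Gamma_\alpha(\epsilon)\simeq\left(1-\frac\alpha4\right)\Delta\mathcal J^*\qquad\text{when } A^T\Sigma^{-1}A\approx I_n. \tag{1.1}
$$
Three questions remain after this result. The error in Eq. (1.1) is not bounded. The value used for $\Delta\mathcal J^*$ is a spectral upper bound, shown to be attained only when $A$ and $\Sigma$ share their eigenvectors. The accompanying coarse-graining strategy has no performance guarantee. A recent categorical treatment [9] places both measures in one scheme, but does not identify their values.

The purpose of this paper is to settle these three questions for linear GIS with nonsingular noise. Sections 2.1 and 2.2 recall the model and the indicators. Section 2.3 states the equivalence, the coarse-graining strategy and the complexity of the exact problem. Section 3 analyzes three examples, two of which prove sharpness. The remaining proofs are in the appendices.

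## 2 Theories

### 2.1 Linear Gaussian iterative systems

We consider
$$
x_{t+1}=a_0+Ax_t+\eta_t,\qquad \eta_t\sim\mathcal N(0,\Sigma),\qquad x_t\in\mathbb R^n,
$$
with $\Sigma$ positive definite. Fix a macro dimension $1\le k<n$ with $k\le r\equiv\operatorname{rank}A$. As in [8], a coarse-graining is a map $y_t=Wx_t$ with $W\in\mathbb R^{k\times n}$ and $WW^T=I_k$. Its macro dynamics has parameters
$$
A_M=WAW^T,\qquad \Sigma_M=W\Sigma W^T.
$$

Let $s_1\ge\dots\ge s_n$ and $\kappa_1\ge\dots\ge\kappa_n$ be the singular values of $A^T\Sigma^{-1}A$ and $\Sigma^{-1}$. Our bounds involve
$$
\chi=\sqrt{\kappa_1/\kappa_n},\qquad \rho=\sqrt{s_{k+1}/s_k},\qquad m=\min\{k,n-k\}.
$$
We call $\chi$ the **noise anisotropy** and $\rho$ the **gap ratio**. The case $r=k$, called clear CE in [8], has $\rho=0$.

### 2.2 Causality and reversibility

We use the indicators of [6, 8] and omit additive constants that cancel in every difference. The dimension-averaged EI, determinism and reversible information are
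$$
\mathcal J=\frac1{2n}\sum_{i=1}^{r}\ln s_i,\qquad
\mathcal D=\frac1{2n}\sum_{i=1}^{n}\ln\kappa_i,\qquad
\gamma_\alpha=\left(1-\frac\alpha2\right)\mathcal J+\frac\alpha2\mathcal D .
$$
Here $\alpha\in(0,2)$, and $\alpha=1$ is the standard choice. A coarse-graining changes these indicators by
$$
\Delta\mathcal J(W)=\frac{\ln\det(A_M^T\Sigma_M^{-1}A_M)}{2k}-\mathcal J,\qquad
\Delta\mathcal D(W)=-\frac{\ln\det\Sigma_M}{2k}-\mathcal D,
$$
and $\Delta\Gamma_\alpha^W=(1-\frac\alpha2)\Delta\mathcal J(W)+\frac\alpha2\Delta\mathcal D(W)$. A singular $A_M$ gives $\Delta\mathcal J(W)=-\infty$.

### 2.3 Causal emergence (CE)

#### 2.3.1 The two quantifications

The EI-based CE at dimension $k$ is the true maximum
$$
\Delta\mathcal J_k^*=\max_{WW^T=I_k}\Delta\mathcal J(W).
$$
The SVD framework truncates the spectra instead. Put
$$
\Delta\mathcal J_k^{\rm svd}=\frac1{2k}\sum_{i=1}^k\ln s_i-\mathcal J,\qquad
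\Delta\mathcal D_k=\frac1{2k}\sum_{i=1}^k\ln\kappa_i-\mathcal D .
$$
If the threshold $\epsilon$ leaves effective rank $r_\epsilon=k$, the SVD-based CE defined in the main text of [8] is
$$
\Delta\Gamma_\alpha(\epsilon)=\left(1-\frac\alpha2\right)\Delta\mathcal J_k^{\rm svd}+\frac\alpha2\Delta\mathcal D_k. \tag{2.1}
$$
In [8], $\Delta\mathcal J_k^*$ is identified with $\Delta\mathcal J_k^{\rm svd}$. The difficulty in comparing the frameworks lies in their difference,
$$
\delta_k\equiv\Delta\mathcal J_k^{\rm svd}-\Delta\mathcal J_k^* .
$$
An SVD selects one subspace for causes and another for effects. A coarse-graining must use the same subspace at times $t$ and $t+1$, and $\delta_k$ is the cost of this requirement.

#### 2.3.2 Equivalence between the two frameworks

**Theorem 2.1** (Attainability of the SVD value). *Every system of Section 2.1 satisfies the following.*

1. *$\delta_k\ge0$. Equality holds if and only if $\Sigma^{-1}A$ maps onto itself a $k$-dimensional subspace spanned by eigenvectors of $A^T\Sigma^{-1}A$ for $s_1,\dots,s_k$.*
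2. *If $\chi\rho<1$, then*
$$
\delta_k\le\frac mk\ln(1+\chi)+\frac1k\ln\frac{1+2\chi\rho}{1-\chi\rho}. \tag{2.2}
$$
3. *If $k\ge2$, then, with no gap assumption, at least one $j\in\{k-1,k\}$ satisfies*
$$
\delta_j\le\ln(1+\chi)+\frac{\ln2}{j}. \tag{2.3}
$$

The inequality $\delta_k\ge0$ is the bound used in [8]. Parts 2 and 3 are its converses. They are uniform in $n$ and require no alignment between $A$ and $\Sigma$. They also give a sufficient spectral test for EI-based CE. Since $\Delta\mathcal J^{\rm svd}_{k-1}\ge\Delta\mathcal J^{\rm svd}_k$, some coarse-graining has $\Delta\mathcal J(W)>0$ whenever
$$
\Delta\mathcal J_k^{\rm svd}>\ln(1+\chi)+\frac{\ln 2}{k-1}.
$$

**Corollary 2.1** (Equivalence). *If $r_\epsilon=k$ and $\chi\rho<1$, then*
$$
\begin{aligned}
0\le{}&\Delta\Gamma_\alpha(\epsilon)-\left(1-\frac\alpha2\right)\Delta\mathcal J_k^*\\
\le{}&\left(1-\frac\alpha2\right)\left[\frac mk\ln(1+\chi)+\frac1k\ln\frac{1+2\chi\rho}{1-\chi\rho}\right]+\frac\alpha2\,\frac{n-k}{n}\ln\chi .
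\end{aligned} \tag{2.4}
$$

Both statements are proved in Appendix B. Section 3.2 shows that the upper bounds (2.2) and (2.4) are attained at $\rho=0$, for every $n,k,\chi$ and $\alpha$. Section 3.3 shows that no finite bound holds at $\chi\rho=1$.

The slope $1-\alpha/2$ is the only one that gives a bounded error. Indeed, for $\Sigma=I_n$ and diagonal $A$ the difference in Eq. (2.4) vanishes, while $\Delta\mathcal J_k^*$ can be arbitrarily large. Nor does Eq. (1.1) become exact at $A^T\Sigma^{-1}A=I_n$. For $A=\Sigma^{1/2}=\operatorname{diag}(1,2)$ and $\epsilon=1/2$, one has $\Delta\mathcal J_1^*=0$ but $\Delta\Gamma_\alpha(\epsilon)=\frac\alpha4\ln2$.

#### 2.3.3 Coarse-graining strategy based on SVD

The following strategy takes the subspace halfway between the leading causes and the leading effects. Its input is a positive definite matrix $N$, specified in the theorems below.

**Step 1.** Compute the SVD of $B=N^{-1/2}AN^{-1/2}$, with singular values $b_1\ge\dots\ge b_n$. Let $U,V\in\mathbb R^{n\times k}$ contain the first $k$ left and right singular vectors.

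**Step 2.** Using the SVD of $U^TV$, rotate both bases so that $U^TV=\operatorname{diag}(\cos\theta_i)$ with $\theta_i\in[0,\pi/2]$. The $\theta_i$ are the principal angles between the two subspaces [10].

**Step 3.** Take as rows of $W$ an orthonormal basis of the column space of $N^{-1/2}(U+V)$.

**Theorem 2.2** (Strategy for EI). *Let $N=\frac12(\tau I_n+\Sigma/\tau)$ with $\tau=(\kappa_1\kappa_n)^{-1/4}$. If $\chi\rho<1$, the resulting $W$ satisfies*
$$
\Delta\mathcal J(W)\ge\Delta\mathcal J_k^{\rm svd}-\ln\frac{1+\chi}{1-\chi\rho}.
$$

Without a gap, the proof of Eq. (2.3) constructs a suitable $W$ by $O(k)$ standard matrix operations.

For the reversibility index with $\alpha=1$, a different choice of $N$ removes the term $\ln(1+\chi)$.

**Theorem 2.3** (Strategy for reversibility). *Let $N=\Sigma$, $r_\epsilon=k$ and $b_k>b_{k+1}$. Define $\Delta\hat\Gamma_k=\frac1{2k}\sum_{i\le k}\ln b_i-\gamma_1$. The resulting $W$ satisfies*
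$$
\Delta\hat\Gamma_k-\frac12\ln\frac{2}{1-b_{k+1}/b_k}\le\Delta\Gamma_1^W\le\max_{W'}\Delta\Gamma_1^{W'}\le\Delta\hat\Gamma_k\le\Delta\Gamma_1(\epsilon).
$$
*If $\operatorname{rank}A=k$, or if $A$ is symmetric, then $W$ is a global maximizer and*
$$
\Delta\Gamma_1^W=\Delta\hat\Gamma_k+\frac1k\sum_{i=1}^k\ln\cos\frac{\theta_i}2. \tag{2.5}
$$

Thus the reversibility problem for clear CE has a closed-form solution for every noise covariance. Both theorems are proved in Appendix C.

#### 2.3.4 Complexity of the exact optimum

One might hope to eliminate the error in general by a better spectral formula. Unless P = NP, no efficiently computable formula does so.

**Theorem 2.4** (Hardness). *There is an absolute constant $c$ such that computing $\Delta\mathcal J_k^*$ within additive error $n^{-c}$, given $k$ and a rational matrix $A$, is NP-hard. This holds already for $\Sigma=I_n$ and $\det A=1$.*

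Quadratic optimization over subspaces is known to be NP-hard [11]. Our objective has a special form and needs its own reduction, given in Appendix D.

## 3 Results

All three examples are treated analytically. The decimals below are values of closed-form expressions.

### 3.1 Malthusian growth model

In the growth model of [8], $\Sigma=0.1I_4$ and
$$
A=\begin{pmatrix}\Lambda&0\\ \Lambda&0\end{pmatrix},\qquad \Lambda=\operatorname{diag}(1.2,\,1.05).
$$
For $k=2$ we obtain $\Delta\mathcal J_2^{\rm svd}=\frac14\ln25.2$, and both principal angles equal $\pi/4$. The noise is isotropic, so $\Delta\Gamma_1^W=\frac12\Delta\mathcal J(W)$ and Theorem 2.3 solves both optimization problems. The optimal macro variables are
$$
y_i=\cos(\pi/8)\,x_i+\sin(\pi/8)\,x_{i+2},\qquad i=1,2.
$$

| | $\Delta\mathcal J$ | $\Delta\Gamma_1$ |
|---|---|---|
| Spectral value of [8] | $\frac14\ln25.2\approx0.8067$ | $0.4034$ |
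| True optimum | $\frac14\ln25.2+2\ln\cos\frac\pi8\approx0.6484$ | $0.3242$ |
| Strategy of [8], keeping $x_1,x_2$ | $\frac14\ln25.2-\frac12\ln2\approx0.4601$ | $0.2301$ |

No coarse-graining attains the reported value $0.4034$. At the optimum, $|\det A_M|=2.52\cos^4(\pi/8)\approx1.84$. This exceeds $1.26$, the product of the two leading eigenvalues of $A$, which is the upper bound stated in [6].

### 3.2 Feed-forward relay

Let noisy variables drive quiet ones:
$$
A=\sum_{i\le m}e_ie_{k+i}^T+\sum_{m<i\le k}e_ie_i^T,\qquad \Sigma=I_k\oplus\chi^2I_{n-k}.
$$
Then $s_1=\dots=s_k=1$ and $\rho=0$. To evaluate a coarse-graining, write $X=W^T$ and
$$
\Delta\mathcal J(W)=\frac1k\ln\Phi(X)-\mathcal J,\qquad
\Phi(X)\equiv\frac{|\det X^TAX|}{\sqrt{\det(X^TX)\det(X^T\Sigma X)}}. \tag{3.1}
$$
The value $\Phi(X)$ depends only on the column space of $X$.

If the first $k$ rows of $X$ are dependent, then $\Phi(X)=0$. Otherwise we may take $X=\binom{I_k}{Z}$. The numerator is then the absolute value of the leading $m\times m$ minor of $Z$. If $z_1,\dots,z_m$ are the singular values of $Z$, the Cauchy–Schwarz inequality gives
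$$
\Phi(X)\le\prod_{i=1}^m\frac{z_i}{\sqrt{(1+z_i^2)(1+\chi^2z_i^2)}}\le(1+\chi)^{-m}.
$$
Together with Eq. (2.2), this shows $\delta_k=\frac mk\ln(1+\chi)$. Since $\Delta\mathcal D_k=\frac{n-k}n\ln\chi$, the upper bound in Eq. (2.4) is attained too.

When $n\ge2k$, a smaller macro dimension does not help. Let $X$ have $j\le k$ orthonormal columns, let $X_1$ be its first $k$ rows, and put $P=X_1^TX_1$. Diagonalizing $P$ gives
$$
\Phi(X)^2\le\frac{\det P\,\det(I-P)}{\det\big(P+\chi^2(I-P)\big)}\le(1+\chi)^{-2j}.
$$
Hence the constant $\ln(1+\chi)$ in Eq. (2.3) is also optimal.

For $\chi=1$, the strategy of [8] keeps the leading eigenvectors of $A^T\Sigma^{-1}A$. Here this makes $A_M$ singular, so $\Delta\mathcal J(W)=-\infty$. The strategy of Section 2.3.3 is optimal for this system.

### 3.3 Rotation model

The last example makes the truncation cut through a rotating pair. Keep the same $\Sigma$. For $\chi\rho\le1$ and $\omega\ge1$, let
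$$
A=\omega I_{k-1}\oplus\begin{pmatrix}0&1\\-\chi\rho&0\end{pmatrix}\oplus0 .
$$
The gap ratio is $\rho$, and $\sqrt{s_1\cdots s_k}=\omega^{k-1}$.

For orthonormal $X$, let $\mu$ and $\nu$ be its minors on the rows $\{1,\dots,k\}$ and $\{1,\dots,k-1,k+1\}$. By the Cauchy–Binet formula, uniformly in $X$,
$$
\det X^TAX=\omega^{k-1}\big[(1-\chi\rho)\mu\nu+O(1/\omega)\big].
$$
The denominator of $\Phi$ is at least $1$. It is also at least $\sqrt{(\mu^2+\nu^2)(\mu^2+\chi^2\nu^2)}\ge(1+\chi)|\mu\nu|$. Therefore
$$
\liminf_{\omega\to\infty}\delta_k\ge\frac1k\ln\frac{1+\chi}{1-\chi\rho}.
$$
So $\delta_k$ is unbounded at $\chi\rho=1$, and Eq. (2.2) has the correct rate of divergence as $\chi\rho\to1$.

## 4 Conclusion and discussion

For linear GIS, the SVD-based CE equals $1-\alpha/2$ times the true maximal EI-based CE, up to an explicit error. The error has two sources. Causes and effects may occupy different subspaces, which costs at most $\ln(1+\chi)$ of EI per macro dimension. The truncation may also split a rotating pair, which is controlled by a spectral gap or by dropping one macro dimension. In addition, $\Delta\Gamma_\alpha(\epsilon)$ contains a determinism term that is bounded by the noise anisotropy.

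Several questions remain. First, the two terms of Eq. (2.2) are shown to be sharp in separate limits. We have not determined the exact worst case for intermediate $\rho$.

Second, we solve the optimization problem as posed in [8]. It uses orthonormal linear maps and does not impose the closure condition $WA=A_MW$. For nonlinear systems, the theorems apply only to the local linearizations.

Third, Theorem 2.4 concerns inverse-polynomial accuracy. It leaves open whether an efficient method can approximate $\Delta\mathcal J_k^*$ within a constant independent of $\chi$.

## Appendix A: Determinants of compressions

Let $B$ be a real $n\times n$ matrix with singular values $b_1\ge\dots\ge b_n$. For a subspace $F$ with orthonormal basis $X$, write $B_F=X^TBX$. Define
$$
R_k=R_k(B)=\max_{\dim F=k}|\det B_F|,\qquad \beta_k=b_1\cdots b_k,\qquad R_0=\beta_0=1 .
$$
The complex analogue of $R_k$ was studied by Andresen and Marcus [12]. The bound $R_k\le\beta_k$ is classical, as is the complex numerical radius inequality $R_1\ge b_1/2$ [13]. We need lower bounds over the reals, where $R_k=0$ for skew-symmetric $B$ and odd $k$.

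We write $\|\cdot\|$ for the spectral norm and $\sigma_i$ for singular values. The symmetric and skew-symmetric parts of $M$ are $M_s$ and $M_a$. The symbol $\ominus$ denotes a relative orthogonal complement. We use five facts, the first three of which are standard [13].

**(F1)** $|\sigma_i(M)-\sigma_i(M')|\le\|M-M'\|$ and $\sigma_i(LML')\le\|L\|\,\sigma_i(M)\,\|L'\|$.

**(F2)** $\sqrt{\det P\det Q}\le\det\frac{P+Q}2$ for positive semidefinite $P,Q$.

**(F3)** (Jacobi) If $(X,X_\perp)$ is orthogonal and $X$ has $j\ge1$ columns, then
$$
\det(X^T\operatorname{adj}(M)X)=(\det M)^{j-1}\det(X_\perp^TMX_\perp).
$$

**(F4)** $\sigma_{2i-1}(M)-\sigma_{2i}(M)\le2\|M_s\|$, where singular values beyond the size of $M$ are zero. This follows from (F1), because the singular values of $M_a$ come in equal pairs.

**(F5)** For vectors $p,q$, some unit vector $w$ has $|p^Tw|\,|q^Tw|\ge|p||q|/2$. The bisector of the smaller angle between their lines works.

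### A.1 Merging two subspaces

**Lemma A.1.** *For $1\le k<n$,*
$$
2^{1-k}\beta_k\le2R_k+b_{k+1}R_{k-1}. \tag{A.1}
$$

*Proof.* Assume $\beta_k>0$. For subspaces $\mathcal U,\mathcal V$ of equal dimension with orthonormal bases $X,Y$, put $\operatorname{vol}(\mathcal U,\mathcal V)=|\det X^TBY|$. For unit vectors $\xi,\zeta$, the cofactor formula gives
$$
\operatorname{vol}(\mathcal U\ominus X\xi,\ \mathcal V\ominus Y\zeta)=|\zeta^T\operatorname{adj}(X^TBY)\,\xi|. \tag{A.2}
$$

*Step 1: adding a common direction.* Suppose that $\mathcal U,\mathcal V$ have dimension $k$ and volume $v>0$. Suppose that both contain a subspace $E$ with $\dim E\le k-2$. We construct a pair of volume at least $v/2$ that shares one more direction.

Choose a unit vector $x=X\xi\in\mathcal U\ominus E$. Since $\dim(\mathcal V\ominus E)\ge2$, some unit vector $y=Y\zeta\in\mathcal V\ominus E$ makes Eq. (A.2) vanish. Let $X',Y'$ be orthonormal bases of $\mathcal U\ominus x$ and $\mathcal V\ominus y$. Then $M=X'^TBY'$ is singular, so the bordered determinant reduces to
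$$
f(u,u')\equiv\det\big((X',u)^TB(Y',u')\big)=-u^TBY'\operatorname{adj}(M)X'^TBu'.
$$
The adjugate of a singular matrix has rank at most one. Hence $f(u,u')=(p^Tu)(q^Tu')$ for some vectors $p,q$, and $|p||q|\ge|f(x,y)|=v$.

By (F5), some unit vector $w$ has $|f(w,w)|\ge v/2$. The matrices $(X',w)$ and $(Y',w)$ then have full rank, and their Gram determinants are at most $1$. Their column spaces therefore have volume at least $v/2$. Both contain $E\oplus\mathbb Rw$.

Start with the leading singular subspaces of $B$ and $E=\{0\}$, and apply this step $k-1$ times. We obtain a pair of volume at least $2^{1-k}\beta_k$ that lies in one subspace $F$ of dimension $k+1$.

*Step 2: the last direction.* Regard $T=\operatorname{adj}(B_F)$ as an operator on $F$, and let $t_1=\|T\|$. Applying Eq. (A.2) to the pair $(F,F)$ gives
$$
t_1\ge2^{1-k}\beta_k,\qquad \|T_s\|=\max_{z\in F,\,|z|=1}|\det B_{F\ominus z}|\le R_k .
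$$
Choose a plane $\Pi\subseteq F$ containing a leading pair of left and right singular vectors of $T$. Then $T_\Pi$ has singular values $t_1$ and some $t_2\le t_1$. By (F4), $t_1\le2R_k+t_2$.

The norm $t_1$ is the product of the $k$ largest singular values of $B_F$. Thus (F3) and (F1) give
$$
t_1t_2=|\det B_F|\,|\det B_{F\ominus\Pi}|=t_1\,\sigma_{k+1}(B_F)\,|\det B_{F\ominus\Pi}|\le t_1b_{k+1}R_{k-1}.
$$
So $t_2\le b_{k+1}R_{k-1}$, and Eq. (A.1) follows. ∎

The proof is constructive. Eq. (A.1) holds with $R_k$ and $R_{k-1}$ replaced by the values at $F\ominus z$ and $F\ominus\Pi$, where $z$ is a dominant eigenvector of $T_s$.

### A.2 Adding one dimension under a gap

**Lemma A.2.** *For $1\le k<n$, we have $(b_k-b_{k+1})R_{k-1}\le6R_k$.*

*Proof.* The case $k=1$ follows from (F4), so let $k\ge2$. By continuity we may assume that $B$ is invertible. We may also assume $R_{k-1}>0$ and, by scaling, $b_k=1$. Put $\lambda=R_k/R_{k-1}$ and suppose, for a contradiction, that
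$$
b_{k+1}<1-6\lambda .
$$
Then $\lambda<1/6$. Set $t=\lambda/(1-\lambda)$.

*Step 1: factorization.* Let $E$ attain $R_{k-1}$, and split $B$ into blocks along $E\oplus E^\perp$. Put
$$
G=B_{11}^{-1},\qquad K=B_{21}G,\qquad S=B_{22}-B_{21}GB_{12}.
$$
Moving $E$ to the graph of a small map $Z:E\to E^\perp$ changes $\ln|\det B_E|$ by $\operatorname{tr}[(GB_{12}+K^T)Z]$ to first order. Maximality gives $GB_{12}=-K^T$, and so
$$
B=\begin{pmatrix}I&0\\K&I\end{pmatrix}\begin{pmatrix}B_{11}&0\\0&S\end{pmatrix}\begin{pmatrix}I&-K^T\\0&I\end{pmatrix}. \tag{A.3}
$$
The matrix $B-(0\oplus S)$ has rank $k-1$, so $\|S\|\ge b_k=1$.

*Step 2: test subspaces.* Take a unit vector $e\in E$ and orthonormal vectors $p,q\in E^\perp$. Put
$$
g=e^TGe,\qquad z=Ke,\qquad y=(z^Tq)p-(z^Tp)q,\qquad \Pi=\operatorname{span}(p,q).
$$
Suppose first that $g\ne0$. Then $\det B_{E\ominus e}=g\det B_{11}$, and the Schur complement of $B_{E\ominus e}$ in $B$ is
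$$
g^{-1}(e+z)(e-z)^T+(0\oplus S).
$$
Indeed, its $(e,e)$ entry is $1/g$, the rest of that column is $B_{21}Ge/g$, the rest of that row is $e^TGB_{12}/g$, and eliminating $e$ must give $S$.

Consider the $k$-dimensional subspace $F=(E\ominus e)\oplus\operatorname{span}(e\cos\varphi+q\sin\varphi,\ p)$. Expanding a $2\times2$ determinant gives
$$
\frac{\det B_F}{\det B_{11}}=(p^TSp)\cos^2\varphi+2(z^Tp)(p^TS_aq)\cos\varphi\sin\varphi+(g\det S_\Pi-y^TSy)\sin^2\varphi .
$$
By continuity among matrices of the form (A.3), this identity also holds when $g=0$. Its left side has modulus at most $\lambda$ for every $\varphi$. Hence
$$
|p^TSp|\le\lambda,\qquad |z^Tp|\,|p^TS_aq|\le\lambda,\qquad |g\det S_\Pi-y^TSy|\le\lambda. \tag{A.4}
$$

*Step 3: norm bounds.* The first inequality in Eq. (A.4) gives $\|S_s\|\le\lambda$. Thus $a\equiv\|S_a\|\ge1-\lambda$.

Since $S_ap\perp p$, the second inequality gives $|z^Tp|\,|S_ap|\le\lambda$ for every unit $p$. If $p_0$ is a leading right singular vector of $S_a$, then $|S_ap|\ge a|p_0^Tp|$. By (F5), $|z|\le2\lambda/a\le2t$. Thus $\|K\|\le2t$.

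Now choose $p,q$ with $p^TS_aq=a$. Then $\det S_\Pi=a^2+\det (S_s)_\Pi\ge1-2\lambda$. The third inequality, together with $|y|\le|z|$ and $t^2\le\lambda$, gives
$$
\|G_s\|\le\frac{\lambda(1+4t^2)}{1-2\lambda}\le\frac{\lambda}{1-6\lambda}.
$$

*Step 4: parity.* The triangular factors in Eq. (A.3) and their inverses have the form $\exp H$ with $\|H_s\|=\|K\|/2\le t$. Since $\|\exp H\|\le\exp\|H_s\|$, their norms are at most $\exp t$. For $C=B_{11}\oplus S$, (F1) now gives
$$
\sigma_k(C)\ge c_+\equiv\exp(-2t),\qquad \sigma_{k+1}(C)\le c_-\equiv b_{k+1}\exp(2t).
$$
We have $\exp(-4t)\ge\frac{1-2t}{1+2t}=\frac{1-3\lambda}{1+\lambda}\ge1-4\lambda$. Consequently
$$
c_+-c_->2\lambda\ge2\|S_s\|,\qquad
\frac1{c_-}-\frac1{c_+}=\frac{c_+-c_-}{b_{k+1}}>\frac{2\lambda}{1-6\lambda}\ge2\|G_s\|.
$$
Neither $S$ nor $B_{11}$ has a singular value in $(c_-,c_+)$. By (F4) applied to $S$, the number of singular values of $S$ that are at least $c_+$ is even. By (F4) applied to $G$, the number of singular values of $B_{11}$ that are at most $c_-$ is even.

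Since $B_{11}$ has size $k-1$, the number of singular values of $C$ that are at least $c_+$ is congruent to $k-1$ modulo $2$. But this number equals $k$, a contradiction. ∎

Substituting Lemma A.2 into Lemma A.1 gives the inequality behind our main result.

**Theorem A.1.** *If $1\le k<n$ and $\rho_B\equiv b_{k+1}/b_k<1$, then*
$$
R_k(B)\ge2^{-k}\,\frac{1-\rho_B}{1+2\rho_B}\,b_1\cdots b_k .
$$

## Appendix B: Equivalence between the two frameworks

Let $\Phi_k$ be the maximum of $\Phi$ in Eq. (3.1) over $k$-dimensional column spaces, and let $\pi_k=\sqrt{s_1\cdots s_k}$. Then $\delta_k=\frac1k\ln(\pi_k/\Phi_k)$. We first reduce general noise to the setting of Appendix A.

**Lemma B.1.** *Let $N$ be as in Theorem 2.2 and $B=N^{-1/2}AN^{-1/2}$. If $F$ is the column space of $N^{1/2}X$, then $\Phi(X)\ge|\det B_F|$. Moreover, for all $i$,*
$$
\frac{2}{1+\chi}\sqrt{s_i}\le b_i\le\frac{2\chi}{1+\chi}\sqrt{s_i}. \tag{B.1}
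$$

*Proof.* Apply (F2) to $\tau X^TX$ and $X^T\Sigma X/\tau$. The denominator of $\Phi$ is then at most $\det X^TNX$, which proves the first claim.

Let $d_-$ and $d_+$ be the extreme eigenvalues of $\Sigma^{1/2}$. Then $\tau^2=d_-d_+$ and $\chi=d_+/d_-$. Put $\ell=2\tau/(d_-+d_+)$. An eigenvalue $d$ of $\Sigma^{1/2}$ gives the eigenvalues
$$
\frac{2\tau d^2}{\tau^2+d^2}\in[\ell d_-,\ \ell d_+],\qquad \frac{2\tau}{\tau^2+d^2}\in[\ell/d_+,\ \ell/d_-]
$$
of $N^{-1}\Sigma$ and $N^{-1}$, respectively. Write $B=(N^{-1/2}\Sigma^{1/2})(\Sigma^{-1/2}A)N^{-1/2}$. By (F1), $b_i$ lies between $\ell\chi^{-1/2}\sqrt{s_i}$ and $\ell\chi^{1/2}\sqrt{s_i}$. Since $\ell=2\sqrt\chi/(1+\chi)$, this is Eq. (B.1). ∎

**Proof of Theorem 2.1.**

*Part 1.* Let $X$ be orthonormal, and put $C=\Sigma^{-1/2}A$ and $Y=\Sigma^{1/2}X(X^T\Sigma X)^{-1/2}$. Then $Y$ is orthonormal and
$$
\Phi(X)=|\det Y^TCX|\le\det(X^TC^TCX)^{1/2}\le\pi_k .
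$$
The last inequality is eigenvalue interlacing. Since $s_k>0$, it is an equality exactly when the column space of $X$ is spanned by eigenvectors for $s_1,\dots,s_k$. In that case, the first inequality is an equality exactly when $CX$ and $Y$ have the same column space. Equivalently, $\Sigma^{-1}AX$ and $X$ have the same column space.

*Part 2.* Eq. (B.1) gives $\rho_B\le\chi\rho$. By Lemma B.1 and Theorem A.1,
$$
\frac{\Phi_k}{\pi_k}\ge(1+\chi)^{-k}\,\frac{1-\chi\rho}{1+2\chi\rho}. \tag{B.2}
$$
For invertible $A$, passing to orthogonal complements with (F3) gives
$$
\Phi_k(A,\Sigma)=\pi_n\,\Phi_{n-k}(A^{-T},\Sigma^{-1}).
$$
The system $(A^{-T},\Sigma^{-1})$ has spectrum $1/s_n\ge\dots\ge1/s_1$ and the same $\chi$. At dimension $n-k$, its gap ratio is $\rho$ and its spectral product is $\pi_k/\pi_n$. Applying Eq. (B.2) to it shows that $(1+\chi)^{-k}$ can be replaced by $(1+\chi)^{-(n-k)}$. Continuity extends this to singular $A$ with $s_k>0$. The better of the two bounds is Eq. (2.2).

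*Part 3.* Dividing Eq. (A.1) by its left side and using $b_{k+1}\le b_k$ gives
$$
1\le\frac{2^kR_k}{\beta_k}+\frac{2^{k-1}R_{k-1}}{\beta_{k-1}} .
$$
One of the two terms is at least $1/2$. For the corresponding $j$, Lemma B.1 gives $\Phi_j\ge\frac12(1+\chi)^{-j}\pi_j$, which is Eq. (2.3). ∎

**Proof of Corollary 2.1.** By Eq. (2.1), the difference in Eq. (2.4) equals $(1-\frac\alpha2)\delta_k+\frac\alpha2\Delta\mathcal D_k$. Moreover,
$$
\Delta\mathcal D_k=\frac{n-k}{2n}\left(\frac1k\sum_{i\le k}\ln\kappa_i-\frac1{n-k}\sum_{i>k}\ln\kappa_i\right)\in\left[0,\ \frac{n-k}n\ln\chi\right].
$$
The claim follows from Theorem 2.1. ∎

## Appendix C: Coarse-graining strategy based on SVD

**Lemma C.1.** *With $B,U,V,\theta_i$ as in Section 2.3.3, let $F$ be the column space of $U+V$. Then*
$$
|\det B_F|\ge\prod_{i=1}^k(b_i-b_{k+1})\cos^2\frac{\theta_i}2\ge\prod_{i=1}^k\frac{b_i-b_{k+1}}2 .
$$
*If $b_{k+1}=0$, then $|\det B_F|=R_k=\beta_k\prod_i\cos^2(\theta_i/2)$.*

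*Proof.* Let $C=\operatorname{diag}(\cos(\theta_i/2))$ and $Y=\frac12(U+V)C^{-1}$. Then $Y^TY=I_k$ and $Y^TU=Y^TV=C$.

Write $B=U\Lambda V^T+B'$, where $B'=(I-UU^T)B(I-VV^T)$. The matrix $\Lambda$ has singular values $b_1,\dots,b_k$, and $\|B'\|=b_{k+1}$. Both $(I-UU^T)YC^{-1}$ and $(I-VV^T)YC^{-1}$ have Gram matrix $C^{-2}-I\preceq I$. Hence
$$
B_F=C(\Lambda+H)C\qquad\text{with }\|H\|\le b_{k+1},
$$
and (F1) gives the first claim.

If $b_{k+1}=0$, then (F2) gives, for every orthonormal $X$,
$$
|\det X^TBX|=\beta_k|\det X^TU|\,|\det X^TV|\le\beta_k\det\left(X^T\frac{UU^T+VV^T}2X\right).
$$
The $k$ largest eigenvalues of $(UU^T+VV^T)/2$ are $(1+\cos\theta_i)/2=\cos^2(\theta_i/2)$. Interlacing gives the matching upper bound. ∎

**Proof of Theorem 2.2.** Lemmas B.1 and C.1 give
$$
\Phi(W^T)\ge\prod_{i=1}^k\frac{\sqrt{s_i}-\chi\sqrt{s_{k+1}}}{1+\chi}\ge\pi_k\left(\frac{1-\chi\rho}{1+\chi}\right)^k .
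$$
Substituting into Eq. (3.1) proves the theorem. ∎

**Proof of Theorem 2.3.** For any coarse-graining $W$, let $F$ be the column space of $\Sigma^{1/2}W^T$. The definitions give
$$
\Delta\Gamma_1^W+\gamma_1=\frac1{2k}\ln\frac{|\det A_M|}{\det\Sigma_M}=\frac1{2k}\ln|\det B_F| .
$$
The lower bound and the case $\operatorname{rank}A=k$ now follow from Lemma C.1. The upper bound $\Delta\hat\Gamma_k$ follows from $R_k\le\beta_k$.

Horn's inequality [13] states that $\prod_{i\le k}\sigma_i(MM')\le\prod_{i\le k}\sigma_i(M)\sigma_i(M')$. Applied to $B=(\Sigma^{-1/2}A)\Sigma^{-1/2}$, it gives $\Delta\hat\Gamma_k\le\Delta\Gamma_1(\epsilon)$.

Finally, if $A$ is symmetric, so is $B$. The gap then forces its leading left and right singular subspaces to coincide. Thus all $\theta_i$ vanish and $|\det B_F|=\beta_k$. ∎

## Appendix D: Hardness of maximizing EI

**Proof of Theorem 2.4.** Maximum Bisection asks for the largest number $\operatorname{cut}(S)$ of edges leaving a set $S$ that contains half the vertices of a graph. It is NP-hard, because unweighted Max-Cut [14] reduces to it by adding isolated vertices.

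*Construction.* Given a graph with an even number $h$ of vertices, set $n=2h$ and $k=h$. Let $Q=\bigoplus_{i=1}^hQ^{(i)}$, where $Q^{(i)}$ is the plane rotation by $2\arctan(i/h)$. The matrix $Q$ is rational and orthogonal, and any two of its eigenvalues are at least $1/n$ apart.

Let $M_0$ be the strictly upper triangular part of the adjacency matrix, and let $M=M_0\otimes I_2$. Define
$$
A=Q+\varepsilon(QM-MQ),\qquad \Sigma=I_n .
$$
Since $A$ is block triangular, $\det A=1$, and therefore $k\Delta\mathcal J_k^*=\ln R_k(A)$.

Below, $O^*(\cdot)$ hides a fixed polynomial in $n$ that does not depend on $\varepsilon$. We take $\varepsilon=n^{-c_0}$ with a sufficiently large integer constant $c_0$, and show that
$$
\ln R_k(A)=\varepsilon^2\max_{|S|=h/2}\operatorname{cut}(S)+O^*(\varepsilon^3). \tag{D.1}
$$

*Local expansion.* For $|S|=h/2$, let $E_S$ be the sum of the coordinate planes indexed by $S$. Split all matrices along $E_S\oplus E_S^\perp$, with $Q=Q_1\oplus Q_2$. Block triangularity gives $\det A_{11}=1$. On the graph of a small map $Z:E_S\to E_S^\perp$, the objective is
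$$
f_S(Z)=\ln\det(A_{11}+A_{12}Z+Z^TA_{21}+Z^TA_{22}Z)-\ln\det(I+Z^TZ).
$$
The three terms added to $A_{11}$ are $O^*((\varepsilon+\|Z\|)^2)$. Hence, up to an error $O^*((\varepsilon+\|Z\|)^3)$,
$$
\begin{aligned}
f_S(Z)&=\operatorname{tr}\big[Q_1^T(A_{12}Z+Z^TA_{21}+Z^TQ_2Z)\big]-\|Z\|_F^2\\
&=-\varepsilon\operatorname{tr}(T^TY)-\tfrac12\|Y\|_F^2 ,
\end{aligned} \tag{D.2}
$$
where $Y=Q_2Z-ZQ_1$ and $T=Q_2M_{21}+M_{12}^TQ_1$. The second line uses $A_{12}=\varepsilon(Q_1M_{12}-M_{12}Q_2)$ and $A_{21}=\varepsilon(Q_2M_{21}-M_{21}Q_1)$.

Each cut edge contributes one $2\times2$ rotation block to $T$, and all other blocks vanish. Thus $\|T\|_F^2=2\operatorname{cut}(S)$. The map $Z\mapsto Y$ is normal, and its eigenvalues are differences of distinct eigenvalues of $Q$. It is therefore invertible, with $\|Z\|_F\le n\|Y\|_F$.

The quadratic in Eq. (D.2) consequently has maximum $\varepsilon^2\operatorname{cut}(S)$. This is attained at $Y=-\varepsilon T$, where $\|Z\|=O^*(\varepsilon)$. The lower bound in Eq. (D.1) follows.

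*Localization.* Let the orthonormal matrix $X$ attain $R_k(A)$, which is at least $1$, and put $P=XX^T$. The singular values of $X^TAX$ are at most $1+O^*(\varepsilon)$, and their product is at least $1$. So they all equal $1+O^*(\varepsilon)$, as do those of $X^TQX$. Therefore
$$
\|QP-PQ\|_F^2=2\big(k-\|X^TQX\|_F^2\big)=O^*(\varepsilon).
$$
In a unitary eigenbasis of $Q$, the off-diagonal entries of $P$ are thus $O^*(\sqrt\varepsilon)$. Since $P^2=P$, each diagonal entry is within $O^*(\varepsilon)$ of $0$ or $1$. Conjugate eigenvectors give equal diagonal entries because $P$ is real, and $\operatorname{tr}P=k$. It follows that, for some $S$ with $|S|=h/2$, the column space of $X$ is a graph over $E_S$ with $\|Z\|=O^*(\sqrt\varepsilon)$.

At this point $f_S(Z)\ge0$, so Eq. (D.2) gives
$$
\|Z\|^2\le O^*\big(\varepsilon\|Z\|+\varepsilon^3+\|Z\|^3\big).
$$
For large $c_0$ the last term is absorbed into the left side, and $\|Z\|=O^*(\varepsilon)$. A second use of Eq. (D.2) gives $f_S(Z)\le\varepsilon^2\operatorname{cut}(S)+O^*(\varepsilon^3)$. This proves Eq. (D.1).

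For large $c_0$, the error in Eq. (D.1) is below $\varepsilon^2/4$. An approximation of $\Delta\mathcal J_k^*$ within $\varepsilon^2/(4k)$ then determines the maximum bisection by rounding. The entries of $A$ have $O(\log n)$ bits, so the reduction runs in polynomial time. ∎
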